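\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=2.1em,itemsep=2pt,topsep=4pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{plain}
\newtheorem*{theoremA}{Theorem A (Koszulity and its sharp rank bound)}
\newtheorem*{theoremB}{Theorem B (Sphericity in every Coxeter system)}
\newtheorem*{theoremC}{Theorem C (Divisor dichotomy in rank four)}

\newcommand{\kk}{\Bbbk}
\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\WW}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\TT}{\mathcal T}
\newcommand{\UU}{\mathcal U}
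\newcommand{\LL}{\mathfrak L}
\newcommand{\bl}{\mathfrak b}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\wide}{\operatorname{wide}}
\newcommand{\Fact}{\operatorname{Fact}}
\newcommand{\dv}{\operatorname{\underline{dim}}}
\newcommand{\ol}{\overline}

\title[Dual braid monoids beyond affine type]{Dual Braid Monoids Beyond Affine Type:\\ Forks, Koszul Resolutions, and a Rank-Five Obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be the dual braid monoid of a finite-rank Coxeter system and a Coxeter element $c$. Yan and Zhu proved that $\kk[M]$ is Koszul in affine type. We prove Koszulity, with an explicit minimal linear resolution, for every Coxeter system of rank at most four, and in any rank whenever $[1,c]_T$ is a lattice. No crystallographic hypothesis is needed.

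The resolution is built from the top homology of the open intervals of $[1,c]_T$, which we show are always spherical. In rank four the lattice property can fail, but the interval divisors of a monoid element form either one interval or two intervals joined at an atom.

The bound four is optimal. We exhibit a Coxeter system of rank five whose dual braid monoid is not cancellative, and so embeds in no group. Over every field, its monoid algebra is not Koszul and has infinite global dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Koszul problem for arbitrary Coxeter systems}
Let $(W,S)$ be a Coxeter system of finite rank, with reflections $T$, reflection length $\ell$ and a Coxeter element $c$. Put
\[
  P=[1,c]_T,\qquad M=M(P),\qquad A=\kk[M],
\]
where $M(P)$ is the interval monoid and $\kk$ is a field. For finite $W$, the monoid $M$ is the dual braid monoid of Bessis \cite{Be03}, and Josuat-Verg\`es and Nadeau proved that $A$ is Koszul \cite{JVN}. Yan and Zhu extended this to affine type \cite{YZ}. They also showed that $M$ is then cancellative and that $\pd_A\kk=|S|$.

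One would like these statements for all $(W,S,c)$. In particular, the dual Artin group has been expected to be the group of fractions of $M$ in general; see \cite[Section~1]{Go}. The difficulty is that $P$ need not be a lattice. In affine type this is overcome in \cite{YZ} by the Euclidean completion of McCammond and Sulway \cite{MS}. That tool is unavailable for other groups, and Gobet has found infinitely many non-lattice intervals already in rank four \cite{Go}.

We show that all three statements hold up to rank four and that all three fail in rank five.

\subsection{Main theorem}
For $w\in P$ of length $j$, let $C_w$ be the space of linear combinations of reduced reflection factorizations $t_1\otimes\dots\otimes t_j$ of $w$ that vanish whenever two adjacent tensor factors are multiplied in $A$. Thus $C_w=\widetilde H_{j-2}((1,w);\kk)$ for $w\neq1$, and $C_1=\kk$. Define a complex of free right $A$-modules by
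\begin{equation}\label{eq:F}
  F_j=\bigoplus_{\ell(w)=j}C_w\otimes A,\qquad
  d(t_1\otimes\dots\otimes t_j\otimes a)=t_1\otimes\dots\otimes t_{j-1}\otimes t_ja.
\end{equation}

\begin{theoremA}
Let $\kk$ be any field.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Suppose that each irreducible factor of $(W,S,c)$ has rank at most four, or has an interval that is a lattice, or is affine. Then $M$ embeds in its group of fractions, and $F_\bullet$ is a minimal linear graded free resolution of $\kk$. Hence $A$ is Koszul,
\[
  \Tor^A_j(\kk,\kk)\cong\bigoplus_{\ell(w)=j}C_w,\qquad \pd_A\kk=|S|.
\]
\item Let $W$ have rank five, with
\[
  m_{12}=m_{23}=m_{35}=3,\qquad m_{14}=m_{45}=\infty
\]
and all other labels $2$, and let $c=s_1s_2s_3s_4s_5$. Then $M$ is neither left nor right cancellative, $A$ is not Koszul, and $\pd_A\kk=\infty$. The same failures occur for irreducible systems of every rank at least five, and for simply laced ones of every rank at least six.
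\end{enumerate}
\end{theoremA}

Affine factors in (i) are handled by quoting \cite{YZ}. Everything else is proved here. The lattice case includes, for example, all universal Coxeter groups \cite{Be06}. We do not classify the Koszul cases of rank at least five, and we do not give a basis of $C_w$ by cluster faces.

\subsection{Spherical intervals}
As in \cite{JVN,YZ}, exactness is checked one monoid degree at a time. In place of a cluster complex we use the following result.

\begin{theoremB}
For every $(W,S,c)$ and every $w\in P$ with $\ell(w)\ge2$, the open interval $(1,w)$ is homotopy equivalent to a wedge of spheres of dimension $\ell(w)-2$.
\end{theoremB}

This follows from shellability in finite type \cite{ABW}, affine type \cite{PS} and rank three \cite{DPS}. Our proof is modelled on the recursive atom orderings of Bj\"orner and Wachs \cite{BW}. We have not been able to consult the recent preprint \cite{Top}, whose subject may overlap with Theorem~B.

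\subsection{Non-lattice divisibility and forks}
By Theorem~B, the degree-$x$ strand of $F_\bullet$ computes the homology of the poset of ways to split an element of $P$ off $x$. In rank four this poset can be determined completely.

\begin{theoremC}
If $|S|\le4$, then $M$ is cancellative. The elements of $P$ that left-divide a given $x\in M$ form either an interval $[1,d]$, or a union of two intervals of length two that share exactly one atom.
\end{theoremC}

We call the second shape a fork. Its shared atom plays the role that the common finite Coxeter component plays in \cite{YZ}. The proof shows that this atom is projective in a wide subcategory attached to the fork, and that projectivity persists under left multiplication. In rank five it need not persist. The counterexample is obtained by joining an element that exploits this to its mirror image.

The paper is organized as follows. Section~\ref{sec:real} sets up a hereditary realization of $P$. Sections~\ref{sec:sph} and~\ref{sec:forks} prove Theorems~B and~C. Section~\ref{sec:res} constructs the resolution, and Section~\ref{sec:five} gives the counterexample. Appendix~\ref{app} proves the realization theorem.

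\section{Coxeter intervals and hereditary realizations}\label{sec:real}

\subsection{Absolute order and interval monoids}
Write $c=s_1\cdots s_n$. The reflections in $P$ are its \emph{atoms}, and the elements of length $n-1$ are its \emph{coatoms}. For $u,v\in P$ we say that $uv$ is \emph{defined} if $uv\in P$ and $\ell(uv)=\ell(u)+\ell(v)$. Equivalently, $v\le\partial u:=u^{-1}c$. The monoid $M$ is generated by $P$ subject to the defined products, and is graded by $\ell$. ``Divisor'' means left divisor, written $x\mid y$.

Subwords of reduced factorizations of $c$ lie in $P$. In $M$ we have $uc=c\,(c^{-1}uc)$ for $u\in P$. Hence $c\mid y$ implies $c\mid xy$, and every element divides a power of $c$. Replacing $c$ by $c^{-1}$ replaces $M$ by its opposite.

On the real span of the simple roots define the Euler form by
\[
  \langle\alpha_i,\alpha_i\rangle=1,\qquad
  \langle\alpha_i,\alpha_j\rangle=0,\qquad
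  \langle\alpha_j,\alpha_i\rangle=-2\cos(\pi/m_{ij})\qquad(i<j).
\]
It is nondegenerate, and its symmetrization defines the geometric representation. The positive root of a reflection $t$ is $\alpha_t$.

\subsection{Hereditary realization}
We use the quiver representations in fusion categories of \cite{He,EH}. Choose a fusion category $\CC$ over $\mathbb C$ with objects $\Pi_{ij}$ of Frobenius--Perron dimension $d(\Pi_{ij})=2\cos(\pi/m_{ij})$. A product of Temperley--Lieb--Jones categories will do. If all labels lie in $\{2,3,\infty\}$, we take vector spaces.

Let $\HH$ be the category of families $X=(X_i)$ in $\CC$ with maps $X_j\otimes\Pi_{ij}\to X_i$ for $i<j$. Decomposing into simple objects identifies $\HH$ with the representations of an ordinary finite acyclic quiver. Each $L\in\CC$ acts on $\HH$ by the exact functor $L\otimes-$, which has two-sided adjoint $L^*\otimes-$. Put $\dv X=\sum d(X_i)\alpha_i$. The standard resolution gives
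\begin{equation}\label{eq:euler}
  \langle\dv X,\dv Y\rangle=\sum_{L\text{ simple}}d(L)\bigl(\dim\Hom(L\otimes X,Y)-\dim\Ext^1(L\otimes X,Y)\bigr).
\end{equation}

A subcategory is \emph{wide} if it is closed under kernels, cokernels and extensions. Let $\LL$ be the set of wide subcategories stable under $\CC$. Perpendicular categories $\cS^\perp$ and ${}^\perp\cS$ refer to both $\Hom$ and $\Ext^1$. In an exceptional sequence, later terms are in the right perpendicular category of earlier ones.

\begin{theorem}[Realization]\label{thm:real}
There is an order isomorphism $w\mapsto\WW_w$ from $P$ onto the members of $\LL$ generated by exceptional sequences. Writing $t$ for $\WW_t$ when $t$ is an atom, the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\WW_u^\perp=\WW_{\partial u}$. If $uv$ is defined, then $\WW_{uv}=\wide(\WW_u,\WW_v)$.
\item An atom $t$ is semisimple, and its indecomposables are the summands of the objects $L\otimes X$, for any fixed $0\ne X\in t$. Its nonzero objects have dimension vectors $\kappa\alpha_t$ with $\kappa\ge1$. Objects with $\kappa=1$ exist; we call them \emph{generators}.
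\item The simple objects of $\WW_w$ are the indecomposables of $\ell(w)$ atoms, the \emph{simple atoms of $w$}. Their product in a suitable order is $w$.
\item If an atom $t\le w$ is not simple in $w$, then it is not simple in some $v$ with $t<v\le w$ and $\ell(v)=2$.
\item If $t,y$ are atoms, $ty$ is defined, and $t$ is not simple in $ty$, then every object of $y$ embeds in an object of $t$.
\item $M$ is presented by its atoms and the relations between factorizations of elements of length two.
\end{enumerate}
\end{theorem}

For crystallographic groups, a realization of this kind is due to Hubery and Krause \cite{HK}. Part (f) is local Hurwitz transitivity, obtained for all Coxeter groups by Wegener \cite{We} and Melliti \cite{Me}. Appendix~\ref{app} proves the form stated here.

By (b) and adjunction, if $\Ext^i(t,t')\ne0$ for two atoms, then every indecomposable of either atom takes part in a nonzero such group. We use this without comment. By \eqref{eq:euler}, if $tt'$ is defined then $\langle\alpha_t,\alpha_{t'}\rangle=0$.

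We also use three standard facts.
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item Pairwise $\Hom$-orthogonal bricks are the simple objects of their wide closure.
\item If $X,Y$ are indecomposable and $\Ext^1(Y,X)=0$, then a nonzero map $X\to Y$ is injective or surjective \cite[Lemma~4.1]{HR}. Consequently the summands of a rigid object can be ordered into an exceptional sequence.
\item In a $\Hom$-finite hereditary length category, the Serre subcategory generated by a rigid object is the module category of a finite-dimensional algebra \cite{Ri}.
\end{enumerate}
Finally, $\pi_u:D^b(\HH)\to D^b(\WW_u^\perp)$ denotes the projection with kernel $D^b(\WW_u)$.

\subsection{Covers, supports, and cycles}
For $\cS\in\LL$ put $P(\cS)=\{w\in P:\WW_w\subseteq\cS\}$.

\begin{lemma}[Covers]\label{lem:cover}
Let $w$ cover $v$ in $P$. If $\cS\in\LL$ contains $\WW_v$ and an object $X$ of $\WW_w$ outside $\WW_v$, then $\WW_w\subseteq\cS$.
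\end{lemma}

\begin{proof}
The cohomology of $\pi_vX$ is nonzero and lies both in $\cS$ and in the atom $v^{-1}w$. By stability, $\cS$ contains that atom.
\end{proof}

\begin{lemma}[Supports]\label{lem:support}
Every $w\in P(\cS)$ lies below an element of $P(\cS)$ whose simple objects are simple in $\cS$.
\end{lemma}

\begin{proof}
The Serre subcategory of $\cS$ generated by $\WW_w$ is stable. By (H3), applied to a projective generator of $\WW_w$, its simple objects form an exceptional sequence.
\end{proof}

A \emph{$2$-cycle} is a pair of $\Hom$-orthogonal atoms with nonzero $\Ext^1$ in both directions. No element of length two lies above a $2$-cycle, by Lemma~\ref{lem:cover}, (H1) and Theorem~\ref{thm:real}(c).

\begin{lemma}[Planar subcategories]\label{lem:planar}
If the dimension vectors of $\cS\in\LL$ lie in a plane, then either $P(\cS)$ has a maximum, of length at most two, or $P(\cS)=\{1,p,p'\}$ for a $2$-cycle $(p,p')$.
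\end{lemma}

\begin{proof}
Distinct atoms that are simple in $\cS$ have nonpositive Euler pairings, by \eqref{eq:euler}. If there were three, one root $\alpha$ would be a positive combination of the other two, giving $\langle\alpha,\alpha\rangle\le0$. So there are at most two, and Lemma~\ref{lem:support} applies.
\end{proof}

\section{Closed sets of atoms and sphericity}\label{sec:sph}

The \emph{height} of an atom is the sum of the coordinates of its root. It bounds the length of a generator. A rigid representation is determined by its ordinary dimension vector, so only finitely many atoms have height below a given bound.

Write $e'\prec e$ if $e'\ne e$ and some nonzero object of $e'$ embeds in a generator of $e$. Then $e'$ has smaller height than $e$. A set $I$ of atoms below $w$ is \emph{closed in $w$} if $e\in I$, $e'\prec e$ and $e'\le w$ imply $e'\in I$. Let $U_w(I)$ be the set of $v<w$ lying above an atom of $I$.

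\begin{proposition}[Connectivity of closed sets]\label{prop:closed}
If $\ell(w)\ge2$ and $I$ is finite, nonempty and closed in $w$, then $U_w(I)$ is $(\ell(w)-3)$-connected.
\end{proposition}

\begin{proof}
We induct on $\ell(w)$ and then on $|I|$. The cases $\ell(w)=2$ and $|I|=1$ are clear. Choose $t\in I$ of maximal height. Then $I'=I\setminus\{t\}$ is closed.

Let $t<v\le w$. Taking a simple subobject in $\WW_v$ of a generator gives two facts.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $t$ is not simple in $v$, then a simple atom of $v$ lies in $I'$.
\item If $v$ lies above some $e\in I'$, then a simple atom of $v$ lies in $I'$. Indeed, $t\prec e$ is excluded by the choice of $t$.
\end{enumerate}
Let $J$ be the set of atoms $y\le t^{-1}w$ such that $ty$ lies above an atom of $I'$. It is finite by Lemma~\ref{lem:cover}.

Every $v$ as in (2) lies above $ty$ for some $y\in J$. If $t$ is not simple in $v$, this follows from Theorem~\ref{thm:real}(d) and (1). Otherwise take the product of $t$ with the simple atom given by (2). Hence $J\ne\varnothing$ and
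\[
  U_w(I')\cap[t,w)\cong U_{t^{-1}w}(J).
\]

We claim that $J$ is closed in $t^{-1}w$. Let $y\in J$, and let a nonzero object $Y'$ of an atom $y'\le t^{-1}w$ embed in a generator $Y$ of $y$. If $t$ is not simple in $ty'$, then $y'\in J$ by (1). So assume it is simple.

Then $Y'$ embeds in no object of $t$, and neither does $Y$. By Theorem~\ref{thm:real}(e), $t$ is simple in $ty$. Let $e,e'$ be the other simple atoms of $ty,ty'$. By (2), $e\in I'$. There is an exact sequence
\[
  0\to E\to Y\to Z\to0,\qquad E\in e,\ Z\in t,
\]
because either $y=e$, or $\Ext^1(t,e)\ne0$ and $e$ is projective in $\WW_{ty}$. Here $E$ is a generator: in the second case $E\in{}^\perp t$ and $Y\in t^\perp$, so
\[
  \langle\dv E,\dv E\rangle=\langle\dv E,\dv Y\rangle=\langle\dv Y,\dv Y\rangle=1.
\]
Likewise $Y'$ has a nonzero subobject $E'\in e'$. As $\Hom(e',t)=0$, we get $E'\subseteq E$. Hence $e'\in I'$ and $y'\in J$, proving the claim.

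Thus $U_w(I)$ is the union of the $(\ell(w)-3)$-connected space $U_w(I')$ and the cone $[t,w)$, and their intersection is $(\ell(w)-4)$-connected. The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem B]
The atoms below $w$ of bounded height form a finite closed set. So $(1,w)$ is an increasing union of $(\ell(w)-3)$-connected complexes, and it has dimension $\ell(w)-2$.
\end{proof}

\section{Forked subcategories and divisibility in rank four}\label{sec:forks}

Throughout this section $n=4$.

\subsection{An action on wide subcategories}
For $u\in P$ and $\cS\in\LL$ put
\[
  u\cdot\cS=\wide(\WW_u,\ \cS\cap\WW_u^\perp).
\]
This imitates the formula for the head of a Garside normal form. Monoids of projection functors were studied in \cite{Gr}.

\begin{lemma}[The action]\label{lem:action}
This rule defines an inclusion-preserving action of $M$ on $\LL$. For $u\in P$ one has $u\LL=\{\cS:\cS\supseteq\WW_u\}$. If $t$ is an atom, $\cS\ne\HH$ and $\cS\not\subseteq t^\perp$, then $t\cdot\cS\ne\HH$.
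\end{lemma}

\begin{proof}
An object $X$ lies in $u\cdot\cS$ exactly when the cohomology of $\pi_uX$ lies in $\cS$. If $uv$ is defined, then $\pi_{uv}=\pi_v\pi_u$, which gives the action. If $\cS\supseteq\WW_u$, then $u\cdot\cS=\cS$. Finally, $t\cdot\cS=\HH$ implies $\cS\supseteq t^\perp$, and Lemma~\ref{lem:cover} gives the last assertion.
\end{proof}

Put $\TT_x=x\cdot0$. This is the least member of $x\LL$, and $\TT_u=\WW_u$ for $u\in P$.

\begin{lemma}[Exchange]\label{lem:exchange}
Let $tq=sr$ be two different factorizations of an element of $P$ into two atoms. If $\TT_{qy}\not\subseteq t^\perp$, then $\TT_y\not\subseteq r^\perp$.
\end{lemma}

\begin{proof}
Otherwise $\TT_y\cap q^\perp\subseteq r^\perp\cap q^\perp\subseteq t^\perp$, by Lemma~\ref{lem:cover}. Since also $q\subseteq t^\perp$, we get $q\cdot\TT_y\subseteq t^\perp$.
\end{proof}

\subsection{Forks}

\begin{definition}[Forked subcategory]
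A category $\TT\in\LL$ is \emph{forked with centre $z$} if $z$ is an atom whose indecomposables are simple and projective in $\TT$, and $P(\TT\cap z^\perp)=\{1,p,p'\}$ for a $2$-cycle $(p,p')$.
\end{definition}

In this case $\TT\cap z^\perp$ is a Serre subcategory of $\TT$. By Lemma~\ref{lem:support}, the atoms simple in $\TT$ are exactly $z,p,p'$, and
\[
  P(\TT)=[1,zp]\cup[1,zp'].
\]
The two \emph{legs} $[1,zp]$ and $[1,zp']$ meet in $\{1,z\}$, so $\TT$ determines its centre.

\begin{proposition}[Persistence of forks]\label{prop:fork}
Let $\TT$ be forked, or let $\TT=\WW_v$ for a coatom $v$. Let $t$ be an atom such that $P(\TT\cap t^\perp)$ has no maximum. Then $\TT\not\subseteq t^\perp$, and $t\cdot\TT$ is forked with centre $t$ and satisfies $(t\cdot\TT)\cap t^\perp=\TT\cap t^\perp$.
\end{proposition}

\begin{proof}
Put $\UU=\TT\cap t^\perp$.

\emph{Step 1: $\UU\ne\TT$, and $P(\UU)=\{1,q,q'\}$ for a $2$-cycle $(q,q')$.}
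In the coatom case $\TT=e^\perp$ for an atom $e\ne t$, and Lemma~\ref{lem:planar} applies.

Let $\TT$ be forked, with $z,p,p'$ as above. If $z\le\partial t$, then each leg meets $[1,\partial t]$ in $\{1,z\}$ or in the whole leg. Since there is no maximum, both legs lie below $\partial t$. Then the $2$-cycle lies below $\partial(tz)$, which has length two. This is impossible, so $z\not\le\partial t$.

Hence $P(\UU)=\{1,q,q'\}$ for atoms $q\le zp$ and $q'\le zp'$ different from $z$. Indecomposables $Q\in q$ and $Q'\in q'$ fit into exact sequences
\begin{equation}\label{eq:leg}
  0\to Z\to Q\to Q_0\to0,\qquad 0\to Z'\to Q'\to Q_0'\to0,
\end{equation}
with $Z,Z'\in z$, $0\ne Q_0\in p$ and $0\ne Q_0'\in p'$. The image of a map $Q\to Q'$ lies in $z$. It is therefore projective in $\TT$, and so zero. Also $\Ext^1(Q,Q')$ surjects onto $\Ext^1(Q,Q_0')\cong\Ext^1(Q_0,Q_0')$, which is nonzero for a suitable choice of $Q'$. By symmetry, $(q,q')$ is a $2$-cycle.

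\emph{Step 2: $\Hom(\UU,t)=0$.}
Suppose that a simple object $X$ of $\UU$ has a nonzero map to an indecomposable $Y\in t$. By (H2) the map is injective or surjective.

If it is injective, then $\Ext^1(X,\UU)=0$ by heredity. The rigid object $\bigoplus_LL\otimes X$ then generates an element of $P(\UU)$, so $X$ lies in $q$ or $q'$. This contradicts $\Ext^1(X,\UU)=0$. Hence $X\to Y$ is surjective.

Suppose that ${}^\perp q\cap{}^\perp q'$ contains an atom $e\ne t$. This category is planar because $n=4$. It contains no $\WW_u$ with $\ell(u)=2$, since $\partial u$ would lie above $(q,q')$. By Lemma~\ref{lem:planar}, $(e,t)$ is a $2$-cycle. Hence $\Ext^1(e,Y)\ne0$, and so $\Ext^1(e,X)\ne0$.

In the coatom case this contradicts $X\in e^\perp$. In the forked case with $(q,q')=(p,p')$ and $t\ne z$, take $e=z$ to contradict projectivity. If $t=z$, then $X\to Y$ splits, contradicting $X\in t^\perp$.

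There remains the forked case with, say, $q'\ne p'$. Then $Z'\ne0$ in \eqref{eq:leg}. As $Q,Q'\in t^\perp$, the long exact sequences give
\[
  \Ext^1(t,p)=\Ext^1(t,p')=\Hom(t,z)=0,\qquad \Hom(Y,Q_0')\cong\Ext^1(Y,Z').
\]
Since $z\not\subseteq t^\perp$, we have $\Ext^1(t,z)\ne0$. Hence $Y$ has a nonzero map to an indecomposable $N_1\in p'$.

Because $(p,p')$ is a $2$-cycle and $\HH$ is hereditary, $\TT$ contains a tower of surjections $\cdots\to N_2\to N_1$, where $N_k$ is uniserial of length $k$ with factors alternately in $p'$ and $p$. The map $Y\to N_1$ lifts to every $N_k$. The composite $X\to Y\to N_k$ is a morphism in $\TT$ that is nonzero on the top of $N_k$, so it is surjective. This is absurd for large $k$.

\emph{Step 3.} By Step 2 and (H1), the simple objects of $t\cdot\TT$ are those of $t$ and those of $\UU$. Since $\Ext^1(t,t)=\Ext^1(t,\UU)=0$, the atom $t$ is projective in $t\cdot\TT$, and $(t\cdot\TT)\cap t^\perp=\UU$.
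\end{proof}

\subsection{Ladders and tight elements}

\begin{definition}
\emph{Tight} elements and \emph{ladders} are defined recursively. Elements of $P$ are tight, and $ty$ is tight if $t$ is an atom, $y$ is tight and $\TT_y\not\subseteq t^\perp$. Coatoms are ladders, and $ty$ is a ladder if $t$ is an atom, $y$ is a ladder and $P(\TT_y\cap t^\perp)$ has no maximum.
\end{definition}

By Proposition~\ref{prop:fork}, ladders are tight, and for a ladder $ty$ as in the definition $\TT_{ty}$ is forked with centre $t$. By Lemma~\ref{lem:cover} and induction, every ladder $y$ satisfies
\begin{equation}\label{eq:two}
  y\LL=\{\TT_y,\HH\},\qquad \TT_y\ne\HH.
\end{equation}

\begin{lemma}[Dividing a ladder]\label{lem:ladder}
If $y$ is a ladder and $s\in P(\TT_y)$ is an atom, then $y=sy'$ with $y'$ tight.
\end{lemma}

\begin{proof}
This is clear for coatoms. Let $y=ty_0$ with $y_0$ a ladder. We may assume $s\ne t$. Then $sr=tq$ for atoms $r$ and $q\in P(\TT_{y_0})$. By induction $y_0=qy''$ with $y''$ tight. So $y=s\,ry''$, and $ry''$ is tight by Lemma~\ref{lem:exchange}.
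\end{proof}

For $x\in M$, in any rank, define the poset
\[
  \Fact(x)=\{(u,y)\in P\times M:uy=x\},\qquad (u,vy)\le(uv,y)\ \text{ if $uv$ is defined}.
\]
Let $D(x)$ be its image in $P$, and let $\Fact^+(x)$ be the part with $u\ne1$. The elements below $(u,y)$ form a copy of $[1,u]$. For $x\ne1$ the poset $\Fact^+(x)$ is connected. Indeed, applying a defining relation to a word for $x$ replaces the pair (first letter, remainder) by a comparable pair.

Call $x$ \emph{good} if $\Fact(x)\to D(x)$ is injective and one of the following holds:
\begin{enumerate}[label=\textup{(\Roman*)}]
\item $D(x)=[1,d]$ with $\ell(d)\le2$;
\item $D(x)=P(\TT_{x_0})$ for some ladder $x_0\mid x$;
\item $D(x)=P$.
\end{enumerate}
The case $D(x)=[1,d]$ with $d$ a coatom is included in (II).

\begin{lemma}[Compatibility of tight divisors]\label{lem:compat}
Suppose that $c\nmid y$ and that all elements of degree at most $\deg y$ are good. Let $y_1,y_2$ be tight divisors of $y$.
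\begin{enumerate}[label=\textup{(\alph*)}]
\item For every atom $s\mid y$ there is a tight $y_3$ with $sy_3\mid y$ and $sy_3\LL\subseteq y_2\LL$.
\item $y_1\LL\cap y_2\LL\ne\{\HH\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We induct on $\deg y$. No right factor of $y$ is divisible by $c$.

First let $y_1=sy_1'$ be as in the recursive definition of tightness, and let $sy_3\mid y$ with $y_3$ tight. Then
\begin{equation}\label{eq:step}
  y_1\LL\cap sy_3\LL\ne\{\HH\}.
\end{equation}
Indeed, $y_1'$ and $y_3$ divide the unique $y'$ with $y=sy'$. By induction some $\cS\ne\HH$ lies in $y_1'\LL\cap y_3\LL$. It contains $\TT_{y_1'}$, so $\cS\not\subseteq s^\perp$. Then $s\cdot\cS\ne\HH$ by Lemma~\ref{lem:action}.

Let $y$ have type (II), with ladder $y_0$. Then $\TT_{y_0}\in y_1\LL$. For $y_1\in P$ this follows from Lemma~\ref{lem:action}. Otherwise it follows from Lemma~\ref{lem:ladder}, \eqref{eq:step} and \eqref{eq:two}. Likewise $\TT_{y_0}\in y_2\LL$. This gives (b), and (a) follows by writing $y_0=sy_3$.

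Let $y$ have type (I). We prove (a). If $y_2\in P$, take $y_3=s^{-1}d$. Otherwise write $y_2=ty_2'$ as in the definition. If $s=t$, take $y_3=y_2'$. If not, then $d=tq=sr$. Write $y=ty'$, so that $q$ and $y_2'$ divide $y'$. By induction there is a tight $y''$ with $qy''\mid y'$ and $qy''\LL\subseteq y_2'\LL$. Then $\TT_{qy''}\supseteq\TT_{y_2'}$, so $y_3=ry''$ is tight by Lemma~\ref{lem:exchange}. Since $sy_3=tqy''$, this proves (a).

For (b), use $\WW_d$ if $y_1,y_2\in P$. Otherwise we may assume $y_1\notin P$, and (a) and \eqref{eq:step} apply.
\end{proof}

\subsection{The divisor dichotomy}

\begin{theorem}[Every element is good]\label{thm:good}
If $n=4$, then every $x\in M$ is good.
\end{theorem}

\begin{proof}
We induct on $\deg x$, and may assume $x\ne1$. Let $\xi=(t,y)$ be a minimal element of $\Fact^+(x)$, so that $t$ is an atom. Since $y$ is good, the elements above $\xi$ form a copy of $D(y)\cap[1,\partial t]$. Call $\xi$ \emph{singular} if this poset has no maximum.

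If no minimal element is singular, then every element of $\Fact^+(x)$ lies below exactly one maximal element. By connectedness $\Fact^+(x)$ has a maximum, and $x$ is good.

Let $\xi=(t,y)$ be singular. By Lemma~\ref{lem:cover}, $y$ has type (II), with a ladder $y_0$. Then $ty_0$ is a ladder dividing $x$. Exactly two maximal elements $\mu,\mu'$ lie above $\xi$, and they correspond to the legs of $\TT_{ty_0}$. We claim that no other minimal element $(s,y')$ below $\mu$ or $\mu'$ is singular.

Suppose that $(s,y')<\mu=(tq,\hat y)$ is singular, with $s\ne t$. Write $tq=sr$, so that $y=q\hat y$ and $y'=r\hat y$. As before there is a ladder $y_0'\mid y'$ such that $sy_0'$ is a ladder, and $r\in P(\TT_{y_0'})$. By Lemma~\ref{lem:ladder}, $y_0'=ry''$ with $y''$ tight. Since $y'$ is good, $y''\mid\hat y$. By Lemma~\ref{lem:exchange}, $qy''$ is a tight divisor of $y$.

Lemma~\ref{lem:compat}(b) and \eqref{eq:two} now give $\TT_{y_0}\in qy''\LL$. Therefore
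\[
  \TT_{ty_0}\in tqy''\LL=sy_0'\LL=\{\TT_{sy_0'},\HH\}.
\]
So $\TT_{ty_0}=\TT_{sy_0'}$. These forked categories have different centres, a contradiction. The claim follows.

By the claim, the elements below $\mu$ or $\mu'$ form a connected component of $\Fact^+(x)$, hence all of it. The legs meet in $\{1,t\}$, so $\Fact(x)$ maps bijectively onto $P(\TT_{ty_0})$.
\end{proof}

\begin{proof}[Proof of Theorem C]
In rank four, Theorem~\ref{thm:good} gives the description of $D(x)$ and left cancellation. Right cancellation follows by passing to $c^{-1}$. In smaller rank, add commuting generators. The original monoid is then a direct factor of a rank-four one.
\end{proof}

\section{Factorization posets and the Koszul resolution}\label{sec:res}

The rank is again arbitrary. Give $C_w\otimes y\subseteq F_\bullet$ the degree $wy\in M$.

\begin{proposition}[Strands]\label{prop:strand}
For $x\ne1$, the homology of the degree-$x$ strand of $F_\bullet$ in homological degree $j$ is $\widetilde H_{j-1}(\Fact^+(x);\kk)$.
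\end{proposition}

\begin{proof}
The strand is the sum of the spaces $C_w$ over $(w,y)\in\Fact(x)$. Filter the augmented chain complex of the order complex of $\Fact^+(x)$ by the length of the top vertex. The summand of the associated graded complex belonging to $(w,y)$ is the augmented chain complex of $(1,w)$, shifted by one. By Theorem~B its homology is $C_w$, in degree $\ell(w)-1$. So the first page of the spectral sequence is a single row. Its differential deletes the top vertex, and agrees with \eqref{eq:F} up to sign.
\end{proof}

\begin{proof}[Proof of Theorem A\textup{(i)}]
If $|S|\le4$, then by Theorem~C each $\Fact^+(x)$ with $x\ne1$ is a cone, or two cones glued at a point.

If $P$ is a lattice, use the first two paragraphs of the proof of Theorem~\ref{thm:good}. By induction $D(y)$ is an interval, so no element is singular and $\Fact^+(x)$ has a maximum. This also gives cancellation. It is the usual greatest-divisor argument of Garside theory.

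In both cases $F_\bullet$ resolves $\kk$, by Proposition~\ref{prop:strand}. It is linear, and therefore minimal.

In affine type, \cite{YZ} proves that $M$ is cancellative and that $\kk$ has a linear resolution whose generators have $M$-degrees in $P$. The linear resolution of a Koszul algebra is its Koszul complex. Its space of generators in degree $w\in P$ is $C_w$ by definition. So this resolution is $F_\bullet$.

For reducible $W$, both $P$ and $M$ are direct products, and the tensor product of the resolutions is again linear with generators in degrees in $P$. A cancellative $M$ embeds in its group of fractions by Ore's theorem, since any two elements divide a common power of $c$. Finally, the subwords of $s_1\cdots s_n$ form a Boolean subposet of $P$, which gives a nonzero class in $C_c$. Hence $\pd_A\kk=n$.
\end{proof}

\section{The obstruction in rank five}\label{sec:five}

Words in this section are words in atoms. By Theorem~\ref{thm:real}(f), two words represent the same element exactly when they are related by refactoring defined products of adjacent letters.

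\subsection{Normal words and periodic syzygies}
The next two lemmas hold for any $(W,S,c)$.

\begin{lemma}[Normal words]\label{lem:normal}
Let $x=z_1\cdots z_kw$, with atoms $z_i$ and $w\in P$. Suppose that none of the products $z_iz_{i+1}$ and $z_kw$ is defined. If $x=ae$ with $e$ an atom, then $e\le w$ and $a=z_1\cdots z_k(we^{-1})$.
\end{lemma}

\begin{proof}
Take copies $P_0,\dots,P_k$ of the Hasse diagram of $P$, and label each edge $u\to us$ by $s$. Glue $[z_i,c]\subseteq P_{i-1}$ to $[1,\partial z_i]\subseteq P_i$ by $z_iy\leftrightarrow y$. By hypothesis no vertex lies in three copies, and $w\in P_k$ lies in only one. A directed path from $1\in P_0$ to $u\in P_i$ spells $z_1\cdots z_iu$. It therefore suffices to show that the words spelled by paths ending at $w\in P_k$ are closed under refactoring.

Two consecutive edges in a common copy can be refactored within that copy. Suppose that consecutive edges labelled $s,s'$ lie in no common copy. Then their middle vertex is some $z_iy\leftrightarrow y$, the first edge lies only in $P_{i-1}$, and the second only in $P_i$. This means that $s\le z_iy$, $s\not\le y$, the product $ys'$ is defined, and $(z_iy)s'$ is not. By Lemma~\ref{lem:cover}, $y$ and $s$ generate $\WW_{z_iy}$. Hence $ss'$ is not defined.
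\end{proof}

\begin{lemma}[Periodic syzygies]\label{lem:periodic}
Let $t$ be an atom, and let $Z\ne Z'$ be elements of degree $N$ with $tZ=tZ'$ and $Zt=Z't$. Let $I$ be the set of proper divisors of $Z$. Assume that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $ta=ti$ with $i\in I$ implies $a=i$;
\item if a word for $Z$ ends in $s$, and $s'\ne t$ is an atom dividing an element of $tI$, then $ss'$ is not defined.
\end{enumerate}
Then for every $r\ge1$, $\Tor^A_{2r}(\kk,\kk)$ is nonzero in some degree at least $r(N+1)-N$.
\end{lemma}

\begin{proof}
For a set $U\subseteq M$ closed under divisors, $\kk[U]=A/\kk[M\setminus U]$ is a cyclic right module. Let $U$ be the set of divisors of elements of $tI$, and put $J=U\setminus tM$. Let $U'$ be the set of divisors of elements of $ZJ$.

By (a), $ta\in U$ exactly when $a\in I$, and multiplication by $t$ is injective on $I$. By (b), every word for $Zj$ with $j\in J$ is a word for $Z$ followed by a word for $j$. So $U'=I\sqcup ZJ$ and $Z'\notin U'$, and we have exact sequences
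\[
  0\to\kk[I]\xrightarrow{\,t\cdot\,}\kk[U]\to\kk[J]\to0,\qquad
  0\to\kk[J]\xrightarrow{\,Z\cdot\,}\kk[U']\to\kk[I]\to0.
\]
Splicing them gives a resolution $\mathcal E$ of $\kk[J]$ whose terms are alternately $\kk[U]$ and $\kk[U']$.

Put $\zeta=Z-Z'$, so that $t\zeta=\zeta t=0$. The quotient maps define a chain map to $\mathcal E$ from the complex of free modules
\[
  \mathcal F:\qquad\cdots\xrightarrow{\,t\cdot\,}A\xrightarrow{\,\zeta\cdot\,}A\xrightarrow{\,t\cdot\,}A.
\]
By the comparison theorem, this map factors up to homotopy through a graded free resolution of $\kk[J]$. After applying $-\otimes_A\kk$, both $\mathcal F$ and $\mathcal E$ have zero differential, and the map is an isomorphism. Hence $\Tor_{2r}^A(\kk[J],\kk)$ is nonzero in degree $r(N+1)$. The module $\kk[J]$ has a finite filtration by trivial modules in degrees $0,\dots,N$, and the result follows.
\end{proof}

\subsection{Failure of cancellation}
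Take the system of Theorem~A(ii), and rename its generators so that
\[
  c=p\,a_1a_2\,b\,q.
\]
The subgroup generated by $p,a_1,a_2,q$ is the symmetric group on $\{0,\dots,4\}$, with
\[
  p=(01),\qquad a_1=(12),\qquad a_2=(23),\qquad q=(34).
\]
The generator $b$ commutes with $a_1$ and $a_2$, and $m_{pb}=m_{bq}=\infty$. Since $pa_1a_2q\le c$, disjoint noncrossing transpositions commute in $M$, and
\begin{equation}\label{eq:BKL}
  (ij)(jk)=(jk)(ik)=(ik)(ij)\quad\text{in $M$}\qquad(i<j<k).
\end{equation}
The diagram symmetry $i\mapsto4-i$, composed with inversion, fixes $b$ and $c$. It induces an anti-automorphism $x\mapsto\ol x$ of $M$, the \emph{mirror}.

Put
\[
  v=\partial(04)=p\,a_1a_2\,(qbq),\qquad v'=\partial b=(bpb)\,a_1a_2\,q,
\]
\[
  a_0=qbpbq,\qquad t=\partial v=qbqbq.
\]
We have $p\,(qbq)=(qbq)\,a_0$ and $(bpb)\,q=q\,a_0$. Taking subwords, we see that $g_1=a_0a_1$ and $g_2=a_2a_0$ are elements of length two below both $v$ and $v'$. For $i=1,2$ define atoms $r_i,y_i,b_i$ and elements $K_i,K_i'$ of length two by
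\[
  g_i=a_0r_i=a_iy_i,\qquad b_i=r_ibr_i,\qquad K_i=g_i^{-1}v,\qquad K_i'=g_i^{-1}v'.
\]
Thus $r_1=a_1$, $y_1=a_1a_0a_1$ and $b_1=b$. The factorization $c=b\,a_0\,r_i\,K_i'$ is reduced, so $br_i=r_ib_i$ and $b_iK_i'$ are defined. In $M$, put
\[
  Y_i=y_i\,b_i\,K_i,\qquad Y=(24)(12)(01)\,Y_1,\qquad Y'=(24)(13)(01)\,Y_2,
\]
\[
  X=\ol Y\,(13)\,Y,\qquad X'=\ol{Y'}\,(04)\,Y'.
\]
Both $X$ and $X'$ have degree $15$ and are fixed by the mirror.

\begin{proposition}[Two identities]\label{prop:ident}
In $M$ one has $Xt=X't$ and $\ol tX=\ol tX'$.
\end{proposition}

\begin{proof}
The element $a_iY_i=a_0\,b\,(a_0^{-1}v)$ does not depend on $i$. By \eqref{eq:BKL},
\begin{equation}\label{eq:pq}
  pY=(24)(12)(01)\,a_1Y_1=(24)(12)(01)\,a_2Y_2=qY'.
\end{equation}

Next, $K_it=g_i^{-1}c=K_i'd$ with $d=\partial v'$. Also $b_iK_i'=K_i'd'$, where $d'$ is the conjugate of $b$ by $r_iK_i'=a_0^{-1}v'$. Neither $d$ nor $d'$ depends on $i$, and
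\[
  Y_it=y_iK_i'\,d'd=(a_i^{-1}v')\,d'd.
\]
Write $v'=(12)(23)K=(23)(13)K$ and $R_0=Kd'd$. Then $Y_1t=(23)R_0$ and $Y_2t=(13)R_0$. With $R=(24)(13)(01)R_0$, the relations \eqref{eq:BKL} give
\[
  Yt=(24)(12)(01)(23)R_0=qR,\qquad Y't=(24)(13)(01)(13)R_0=pR.
\]
Hence
\[
  Xt=\ol Y(13)(34)R=\ol Yq\,(14)R,\qquad X't=\ol{Y'}(04)(01)R=\ol{Y'}p\,(14)R.
\]
These are equal by the mirror of \eqref{eq:pq}. The second identity is the mirror of the first.
\end{proof}

Define atoms $z$ and $f$ by $bq=tz=fb$. In the coordinates $x=(x_p,x_1,x_2,x_b,x_q)$ the Euler form is
\[
  \langle x,y\rangle=\textstyle\sum_sx_sy_s-x_1y_p-x_2y_1-x_qy_2-2x_by_p-2x_qy_b,
\]
and
\[
  \alpha_{a_0}=(1,0,0,2,4),\quad \alpha_t=2\alpha_b+3\alpha_q,\quad \alpha_z=3\alpha_b+4\alpha_q,\quad \alpha_f=2\alpha_b+\alpha_q.
\]

\begin{lemma}[Undefined products]\label{lem:undefined}
Let $s$ and $y$ be atoms.
\begin{enumerate}[label=\textup{(\alph*)}]
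\item If $s\le K_1$, then $bs$ is not defined.
\item If $s\le K_1$, $y\le bq$ and $sy$ is defined, then $y=t$.
\item If $s\le K_1t$ and $sz$ is defined, then $s=t$.
\item If $s\le bq$ and $s\ol f$ is defined, then $s=b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $x=\alpha_s$. If $s\le K_1t=\partial(a_0a_1)$, then pairing with $\alpha_{a_0}$ and $\alpha_{a_1}$ gives
\begin{equation}\label{eq:lin}
  3x_p+4x_2+6x_b-4x_q=0,\qquad x_1=x_p.
\end{equation}

(a) Here also $\langle\alpha_{(04)},x\rangle=x_q-2x_b=0$. If $bs$ were defined, then $x_b=2x_p$. So $x$ would be a multiple of $(4,4,1,8,16)$. This vector pairs with itself to $-3$, whereas $\langle x,x\rangle=1$.

(b) The product $st$ is defined. If $y\ne t$, then $\langle x,\alpha_b\rangle=\langle x,\alpha_q\rangle=0$, so $x_b=x_q=0$. The coordinates of $x$ are nonnegative, so \eqref{eq:lin} forces $x=0$.

(c) We have $\langle x,\alpha_z\rangle=3x_b-2x_q=0$. Then \eqref{eq:lin} gives $x_p=x_1=x_2=0$, so $x=\alpha_t$.

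(d) We have $\langle x,\alpha_p+2\alpha_b\rangle=-4x_q=0$.
\end{proof}

\begin{proposition}[The words for $X$]\label{prop:rigid}
Every word for $X$ consists of a factorization of $\ol{K_1}$, then
\[
  b\ \ol{y_1}\ (34)(23)(02)\ (13)\ (24)(12)(01)\ y_1\ b,
\]
then a factorization of $K_1$. In particular $X\ne X'$, so $M$ is neither left nor right cancellative.
\end{proposition}

\begin{proof}
The root of $y_1$ is $(1,1,0,2,4)$. The consecutive Euler pairings along $(13),(24),(12),(01),y_1,b$ are $1,-1,-1,1,-6$. So none of these adjacent products is defined. Together with Lemma~\ref{lem:undefined}(a) and the mirror statements, this shows that refactoring can occur only inside $K_1$ or $\ol{K_1}$. The element $X'$ has a word with middle letter $(04)$, so $X'\ne X$. Now apply Proposition~\ref{prop:ident}.
\end{proof}

\subsection{Failure of Koszulity}

\begin{proof}[Proof of Theorem A\textup{(ii)}]
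The mirror of $bq=tz=fb$ is $pb=\ol z\,\ol t=b\ol f$. Put
\[
  Z=z\ol fX,\qquad Z'=z\ol fX'.
\]
These have degree $17$. Since $tz\ol f=fb\ol f=f\ol z\,\ol t$, Proposition~\ref{prop:ident} gives $tZ=tZ'$ and $Zt=Z't$. By Lemma~\ref{lem:undefined}(d) and the mirror of (b), every word for $Z$ is $z\ol f$ followed by a word for $X$. Hence $Z\ne Z'$. Moreover, a divisor of $Z$ is determined by its degree and its image in $W$.

Let $Z_0=z\ol fX_0$ be a maximal proper divisor of $Z$. Apply Lemma~\ref{lem:normal} to $\ol{X_0}\,t$, with $w=K_1t$, and take mirrors. Every word for $\ol tX_0$ then begins with an atom below $\ol{K_1t}$, and if that atom is $\ol t$, the remainder represents $X_0$. We claim that the words for $tZ_0$ are the following:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item a factorization of $bq$, then $\ol f$, then a word for $X_0$;
\item $f$, then a factorization of $pb$, then a word for $X_0$;
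\item $f\ol z$, then a word for $\ol tX_0$.
\end{enumerate}
It suffices to check that this list is closed under refactoring. By Lemma~\ref{lem:undefined} and its mirror, a refactoring across one of the displayed boundaries is possible in only two situations. In the first, the word begins with $fb\ol f$ and belongs to both (1) and (2). In the second, it begins with $f\ol z\,\ol t$ and belongs to both (2) and (3). In each situation the refactoring stays within one of the two families. This proves the claim.

The only listed words that begin with $t$ are $t$ followed by a word for $Z_0$. So $ta=tZ_0$ implies $a=Z_0$. Suppose more generally that $ij=Z_0$ and $ta=ti$. Then $aj=Z_0$, so $a$ and $i$ are divisors of $Z$ with the same degree and the same image in $W$. Hence $a=i$, which is hypothesis (a) of Lemma~\ref{lem:periodic}.

Every atom dividing $tZ_0$ lies below $bq$, and every word for $Z$ ends in an atom below $K_1$. So hypothesis (b) is Lemma~\ref{lem:undefined}(b). We conclude that $\Tor^A_{2r}(\kk,\kk)$ is nonzero in some degree at least $18r-17$, for every $r\ge1$. Thus $\pd_A\kk=\infty$, and taking $r=2$ shows that $A$ is not Koszul.

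It remains to treat higher ranks. In any system and for any $w\in P$, a defined product of two atoms lies below $w$ exactly when both atoms do. So $M([1,w])$ is a submonoid of $M$, and killing the other atoms makes its algebra a graded retract of $A$. All three failures therefore pass from $[1,w]$ to $P$. In particular they persist when generators are added to the diagram.

For a simply laced example, replace $b$ by two generators $b',b''$, joined to each other and to $p$ and $q$ by edges labelled $3$. Take $c=pa_1a_2b'b''q$ and $w=pa_1a_2(b'b''b')q\le c$. The five displayed factors of $w$ are its simple atoms, and their $\Ext$-quiver is that of the rank-five example. By Theorem~\ref{thm:real}, $M([1,w])$ is the monoid studied above.
\end{proof}

\appendix
\section{Realization of an arbitrary Coxeter system}\label{app}

We prove Theorem~\ref{thm:real} by adapting the arguments of Crawley-Boevey \cite{CB} and Schofield (see \cite{Ri}) to the action of $\CC$. Call a member of $\LL$ \emph{admissible} if it is generated by an exceptional sequence. Such a category is equivalent to the representations of a finite acyclic quiver. Its perpendicular categories inside a larger admissible category are admissible, and give semiorthogonal decompositions. A \emph{block} is a minimal nonzero admissible category. A \emph{block sequence} is a sequence of blocks in which later terms are right perpendicular to earlier ones.

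\subsection*{Step 1: blocks and their roots}
In a finite module category over a fusion category, the semisimple objects are closed under the action \cite[Proposition~4.6]{HS}. So the simple objects of an admissible $\WW$ fall into classes, where $Y$ is equivalent to $X$ if it is a summand of some $L\otimes X$. By adjunction, an oriented cycle of extensions among classes would give an oriented cycle in the quiver of $\WW$. Hence the classes span blocks, which can be ordered into a block sequence generating $\WW$. In particular, a block is semisimple with a single class.

Let $\rho=\sum d(L)[L]$ be the regular element of the fusion ring. For $0\ne X$ in a block $\bl$, the vector $\rho[X]$ is the Perron--Frobenius eigenvector of $K_0(\bl)_{\mathbb R}$, up to a scalar. So all dimension vectors in $\bl$ are proportional. By \eqref{eq:euler} they are positive multiples of a vector $\alpha_\bl$ with $\langle\alpha_\bl,\alpha_\bl\rangle=1$. The Euler form is unitriangular on a block sequence. So all block sequences generating $\WW$ have the same length, the \emph{rank} of $\WW$.

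The vector $\alpha_\bl$ determines $\bl$. Indeed, $\rho[X]\in K_0(\HH)_{\mathbb R}$ depends only on $\dv X$. So if $\alpha_\bl=\alpha_{\bl'}$, the relatively open rational cones spanned by the indecomposables of $\bl$ and of $\bl'$ meet. Then some nonzero objects of $\bl$ and $\bl'$ have the same class. Being rigid, they are isomorphic.

A \emph{mutation} replaces adjacent terms $(\bl,\bl')$ by $(\bl',\bl'')$, where $\bl''=\wide(\bl,\bl')\cap\bl'^\perp$. Projection gives an equivalence $D^b(\bl)\to D^b(\bl'')$. By the vanishing of the Euler pairings, it acts on dimension vectors as the reflection in $\alpha_{\bl'}$.

\subsection*{Step 2: rank two}
Let $\WW$ have simple blocks with roots $\beta,\beta'$, where $\langle\beta,\beta'\rangle=0$ and $\langle\beta',\beta\rangle=-\lambda\le0$. If a block $\bl$ has coordinates $(u_0,u_1)$ in this basis, define $u_{k-1}+u_{k+1}=\lambda u_k$. Its successive perpendicular blocks in $\WW$ have roots $\pm(u_k,u_{k+1})$. Hence $u_ku_{k+1}\ge0$, and the normalization reads $u_k^2-u_{k-1}u_{k+1}=1$.

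A solution of the recurrence that is positive for all $k\in\mathbb Z$ satisfies $u_k^2\le u_{k-1}u_{k+1}$. So some $u_k$ vanishes, and the corresponding block is simple. Thus all block sequences generating $\WW$ are related by mutations.

If $\bl$ is not simple, then $u_0,u_1>0$. Let $Y$ be an indecomposable of $\WW\cap\bl^\perp$. Its projection to ${}^\perp\bl$ is indecomposable, with dimension vector a positive multiple of
\[
  (u_1,u_2)-\lambda(u_0,u_1)=-(u_{-1},u_0).
\]
So this projection has no cohomology in degree zero. Therefore the universal map from $Y$ to an object of $\bl$ is injective. This gives (e).

\subsection*{Step 3: reduction of a nonsimple block}
Let $\bl\subseteq\WW$ be a block, and let $\mathfrak y_i$ be the simple blocks of $\WW\cap{}^\perp\bl$. Suppose that $\bl$ is simple in every $\wide(\mathfrak y_i,\bl)$, and let $\mathfrak e_i$ be the other simple block there.

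For $E_i\in\mathfrak e_i$, the universal extension $0\to Z_i\to Y_i\to E_i\to0$ with $Z_i\in\bl$ has $Y_i\in\mathfrak y_i$. A nonzero map $E_i\to E_j$ lifts to a nonzero map $Y_i\to Y_j$, since $\Ext^1(Y_i,\bl)=0$. So it exists only for $i=j$. By (H1), $\bl$ is then simple in $\WW$. This gives (d).

\subsection*{Step 4: transitivity}
We show by induction on the rank that all block sequences generating $\WW$ are related by mutations. Sequences with the same first term are related by the induction hypothesis. By Step 2, so are sequences whose first terms lie in a common admissible subcategory of rank two.

Any two simple blocks of $\WW$ lie in such a subcategory. By Step 3, a nonsimple block lies in such a subcategory together with a block whose shortest indecomposable is shorter. This completes the induction.

\subsection*{Step 5: comparison with $P$}
The simple blocks of $\HH$ have roots $\alpha_1,\dots,\alpha_n$, and mutations act on the associated reflections by Hurwitz moves. The Hurwitz action on reduced factorizations of $c$ is transitive \cite[Theorem~1.4]{IS}. By Steps 1 and 4, the block sequences generating $\HH$ therefore correspond bijectively to these factorizations.

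Send an admissible $\WW$ to the product of the reflections of a block sequence generating it. This is well defined by Step 4, and it maps onto $P$. If $\WW$ maps to $w$, then $\WW$ is the left perpendicular category of the blocks in any reduced factorization of $\partial w$. So the map is injective. Extending factorizations shows that it is an order isomorphism satisfying (a).

Part (c) is Step 1, and (f) is Step 4. The assertions about $\kappa$ in (b) hold for the simple blocks of $\HH$, because $d(L)\ge1$ with equality for the unit object. They are preserved by mutation, and so hold for all blocks. \qed

\begin{thebibliography}{99}
\bibitem{ABW} C.~A. Athanasiadis, T.~Brady and C.~Watt, \emph{Shellability of noncrossing partition lattices}, Proc. Amer. Math. Soc. \textbf{135} (2007).
\bibitem{Be03} D.~Bessis, \emph{The dual braid monoid}, Ann. Sci. \'Ecole Norm. Sup. \textbf{36} (2003).
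\bibitem{Be06} D.~Bessis, \emph{A dual braid monoid for the free group}, J. Algebra \textbf{302} (2006).
\bibitem{BW} A.~Bj\"orner and M.~Wachs, \emph{On lexicographically shellable posets}, Trans. Amer. Math. Soc. \textbf{277} (1983).
\bibitem{CB} W.~Crawley-Boevey, \emph{Exceptional sequences of representations of quivers}, CMS Conf. Proc. \textbf{14} (1993).
\bibitem{DPS} E.~Delucchi, G.~Paolini and M.~Salvetti, \emph{Dual structures on Coxeter and Artin groups of rank three}, Geom. Topol. \textbf{28} (2024).
\bibitem{EH} B.~Elias and E.~Heng, \emph{Classification of finite type fusion quivers}, arXiv:2404.09714.
\bibitem{Go} T.~Gobet, \emph{Absolute moved spaces and noncrossing partition posets in arbitrary Coxeter groups}, arXiv:2609.37867.
\bibitem{Gr} A.-L. Grensing, \emph{Monoid algebras of projection functors}, J. Algebra \textbf{369} (2012).
\bibitem{HR} D.~Happel and C.~M. Ringel, \emph{Tilted algebras}, Trans. Amer. Math. Soc. \textbf{274} (1982).
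\bibitem{He} E.~Heng, \emph{Coxeter quiver representations in fusion categories and Gabriel's theorem}, arXiv:2302.01866.
\bibitem{HS} E.~Heng and M.~Stroi\'nski, \emph{Algebras in fusion categories: species and hereditary algebras}, arXiv:2602.19144.
\bibitem{HK} A.~Hubery and H.~Krause, \emph{A categorification of non-crossing partitions}, J. Eur. Math. Soc. \textbf{18} (2016).
\bibitem{IS} K.~Igusa and R.~Schiffler, \emph{Exceptional sequences and clusters}, J. Algebra \textbf{323} (2010).
\bibitem{JVN} M.~Josuat-Verg\`es and P.~Nadeau, \emph{Koszulity of dual braid monoid algebras via cluster complexes}, Ann. Math. Blaise Pascal \textbf{30} (2023).
\bibitem{MS} J.~McCammond and R.~Sulway, \emph{Artin groups of Euclidean type}, Invent. Math. \textbf{210} (2017).
\bibitem{Me} E.~Melliti, \emph{The restricted Hurwitz action on cameral decompositions of Coxeter elements}, arXiv:2610.32761.
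\bibitem{PS} G.~Paolini and M.~Salvetti, \emph{Proof of the $K(\pi,1)$ conjecture for affine Artin groups}, Invent. Math. \textbf{224} (2021).
\bibitem{Ri} C.~M. Ringel, \emph{Exceptional objects in hereditary categories}, An. \c{S}tiin\c{t}. Univ. Ovidius Constan\c{t}a \textbf{4} (1996).
\bibitem{We} P.~Wegener, \emph{Prefixes of Coxeter elements are Coxeter elements of the reflection subgroups they generate}, arXiv:2610.19755.
\bibitem{YZ} J.~Yan and S.~Zhu, \emph{Affine dual braid monoids: finite cores, exceptional cluster complexes, and Koszul resolutions}, arXiv:2608.17498.
\bibitem{Top} \emph{The topology of dual structures on Artin groups}, arXiv:2612.40815.
\end{thebibliography}

\end{document}
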